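\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Sard criterion in infinite dimension]{The Sard criterion for polynomial maps in infinite dimension: a short proof and the optimal constant}
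\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sard's theorem fails for polynomial maps from a Hilbert space to $\R^m$. Lerario, Rizzi and Tiberio showed that it is restored on any bounded set where the map is approximated, with error $O(q^{-n})$, by polynomials of degree $d$ in $n$ variables, provided that $q$ exceeds a constant $\beta_0(d,m)$. Their argument rests on Vitushkin variations and on a quantitative definable choice theorem. We give a short proof that uses no semialgebraic geometry: the almost-critical points of a polynomial are lifted to smooth complex varieties, and their values are counted by comparing volumes of balls. The proof needs no continuity assumption on the differential, and it gives $\beta_0=d-1$, which is optimal for all $d\geq 3$ and all $m$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Sard property for well-approximated maps}

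By the theorem of Morse and Sard \cite{Morse,Sard}, the critical values of a smooth map $\R^n\to\R^m$ form a null set. On a Hilbert space this is false even for cubic polynomials, as Kupka discovered \cite{Kupka}. Yomdin \cite{YomdinApprox} recovered the conclusion for scalar functions that can be approximated fast enough by polynomials in finitely many variables. The vector-valued case, which is the one needed in sub-Riemannian geometry, is the main theorem of Lerario, Rizzi and Tiberio \cite[Thm.\ D]{LRT}. The purpose of this paper is to prove their theorem in a simpler way.

Let $H$ be an infinite-dimensional real Hilbert space and let $f:H\to\R^m$ be differentiable. We write $\crit_\nu(f)$ for the set where $Df$ has rank at most $\nu$, and $\crit(f):=\crit_{m-1}(f)$. For a bounded set $S\subset\R^m$, let $M(\delta,S)$ be the least number of closed balls of radius $\delta$ that cover $S$. The \emph{entropy dimension} of $S$ is
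\[
\dim_e(S):=\limsup_{\delta\to0}\frac{\ln M(\delta,S)}{\ln(1/\delta)}.
\]
If $\dim_e(S)<m$, then the Lebesgue measure $\mu(S)$ vanishes. The following statement is proved in Section~\ref{sec:main}.

\begin{theoremintro}[Sard criterion with explicit constant]\label{thm:main}
Let $d\geq2$ and $q>1$. Let $f:H\to\R^m$ be Fr\'echet differentiable and let $B\subset H$ be bounded. Suppose that, for some $c\geq0$ and every large $n$, there are an $n$-dimensional subspace $E_n\subset H$, with orthogonal projection $\pi_n$, and a polynomial map $f_n:E_n\to\R^m$ of degree at most $d$ such that
\begin{equation}\label{eq:approx}
\big|f(x)-f_n(\pi_nx)\big|+\big\|(D_xf)|_{E_n}-D_{\pi_nx}f_n\big\|_{\op}\leq c\,q^{-n},\qquad\forall\,x\in B.
\end{equation}
Then, for $0\leq\nu\leq m-1$,
\begin{equation}\label{eq:dim}
\dim_e\Big(f\big(\crit_\nu(f)\cap B\big)\Big)\leq\nu+\frac{\ln(d-1)}{\ln q}.
\end{equation}
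In particular, $\mu\big(f(\crit(f)\cap B)\big)=0$ whenever $q>d-1$.
\end{theoremintro}

\begin{remark}[Comparison with the original statement]
In \cite[Thm.\ D]{LRT} the map $f$ is also required to be $\mathcal C^1$ with weakly continuous differential, and \eqref{eq:dim} has an unspecified constant $\beta_0(d,m)>1$ in place of $d-1$. Theorem~\ref{thm:main} therefore contains that result. One may take $\beta_0=d-1$ if $d\geq3$, and any $\beta_0>1$ if $d\leq2$ (degree one is a special case of degree at most two).
\end{remark}

Following \cite{LRT}, we denote by $\mathscr P^m_d(H)$ the class of $\mathcal C^1$ maps $H\to\R^m$ which are polynomial of degree at most $d$ on each finite-dimensional subspace, and whose differential is locally Lipschitz and weakly continuous (on bounded sets). Kupka's construction, carried out in degree $d$ as in \cite[Sec.\ 4.3]{LRT}, shows that $d-1$ cannot be lowered, even in this class (see Section~\ref{sec:sharp}).

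\begin{theoremintro}[Optimality of the constant]\label{thm:sharp}
Let $d\geq3$, $0\leq\nu\leq m-1$ and $q\geq d-1$. There are $H$, $B$ and $f\in\mathscr P^m_d(H)$ that satisfy the assumptions of Theorem~\ref{thm:main} and give equality in \eqref{eq:dim}. For $q=d-1$ and $\nu=m-1$, the set $f(\crit(f)\cap B)$ has positive measure.
\end{theoremintro}

In applications, \eqref{eq:approx} is verified through the \emph{Kolmogorov $n$-width} of a compact set $K\subset H$,
\[
\Omega_n(K,H):=\inf_{\dim E=n}\ \sup_{x\in K}\ \mathrm{dist}(x,E),
\]
where $E$ runs over linear subspaces of $H$. This leads to an explicit form of \cite[Thm.\ A]{LRT} (see Section~\ref{sec:width}).

\begin{corollaryintro}[Sets of exponentially small width]\label{cor:width}
Let $d\geq2$, $q>1$ and $f\in\mathscr P^m_d(H)$. If $K\subset H$ is compact and $\limsup_n\Omega_n(K,H)^{1/n}\leq q^{-1}$, then \eqref{eq:dim} holds with $B=K$.
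\end{corollaryintro}

\subsection{Quantitative complex geometry}

The difficulty in Theorem~\ref{thm:main} is finite-dimensional. One must cover the almost-critical values of a polynomial map in $n$ variables by a number of small balls that grows only exponentially with $n$. For $p:\R^n\to\R^m$ and $\eps>0$, we define the set of \emph{almost-critical points} as
\[
\crit^\eps_\nu(p):=\Big\{x\in\R^n\ \Big|\ \|D_xp-L\|_{\op}\leq\eps\text{ for some linear map $L$ of rank at most }\nu\Big\}.
\]
We write $\B(r)$ for the closed ball of radius $r$ centered at the origin. The next estimate is proved in Section~\ref{sec:almost}.

\begin{theoremintro}[Covering almost-critical values]\label{thm:cover}
For $m\geq1$ and $r\geq1$ there is $C=C(m,r)$ with the following property. Let $n\geq1$, $d\geq2$, $0\leq\nu\leq m-1$ and $0<\eps\leq1$. Let $p:\R^n\to\R^m$ be a polynomial map of degree at most $d$, and let $A:=\crit^\eps_\nu(p)\cap\B(r)\cap p^{-1}(\B(r))$. Then
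\begin{equation}\label{eq:cover}
M\big(Cn^2\eps,\,p(A)\big)\leq C\,n^{m\nu}\,(d-1)^n\,\eps^{-\nu}.
\end{equation}
\end{theoremintro}

For fixed $n$, bounds of this kind are due to Yomdin \cite{YomdinNearly}; see also the book \cite{YC}, and \cite{Burguet} for an approach through smooth parametrizations. The exponential dependence on $n$ was obtained in \cite[Thm.\ G]{LRT}, in the form of a bound on all the Vitushkin variations of the set of almost-critical values. That proof uses the Thom--Milnor bound, integral geometry, the behaviour of variations under Hausdorff limits and, above all, an approximate definable choice theorem. The last of these is the subject of the separate paper \cite{LRTchoice}, where it is proved by working over fields of Puiseux series in several infinitesimals.

We use none of these tools. The idea is already visible when $m=1$. The almost-critical points in $\B(r)$ lift to a ball of fixed radius in the complex variety
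\[
X=\big\{(x,a)\in\C^n\times\C^n\ \big|\ D_xp=\eps a\big\}.
\]
This variety is a graph, so it is smooth, and its degree is at most $(d-1)^n$. Along $X$ we have $dp=\eps\,a\,dx$, so that $p/\eps$ has bounded differential on bounded sets. Well-separated almost-critical values give disjoint balls centered on the graph of $p/\eps$ over $X$. Each of these balls contains a definite volume of the graph, while the total volume available is controlled by $\deg X$. This bounds their number. It is essential to work over $\C$, because a real variety through the center of a ball can have arbitrarily small volume in it.

The only results that we quote in the proof of Theorem~\ref{thm:main} are textbook ones: the bounds on the volume of a complex variety in a ball, whose short derivation we recall, and B\'ezout's theorem. Counting separated points on a graph by means of Lelong's volume bound is an idea of Gromov \cite{Gromov}, and it is a standard device in complex dynamics (see e.g.\ \cite[Lemma 3.4]{Dupont}). We do not know of an earlier application of it to almost-critical values. The passage from Theorem~\ref{thm:cover} to Theorem~\ref{thm:main} follows the scheme of \cite{YomdinApprox,LRT}.

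\subsection{Applications to Endpoint maps}

The Sard conjecture for Endpoint maps was recently disproved for general smooth distributions \cite{LRTcounter}, and then for equiregular ones \cite{WZ}. These examples are not Carnot groups. For a Carnot group of dimension $m$, step $s$ and rank $k$, the Endpoint map lies in $\mathscr P^m_s(L^2([0,1],\R^k))$, and \cite[Thm.\ J]{LRT} gives the Sard property on piecewise analytic controls with $\ell$ equal pieces and radius of convergence greater than some $r>\beta_0(s,m)^{k\ell}$. The deduction of this result from \cite[Thm.\ D]{LRT} uses only the statement of the latter, and we do not repeat it. Starting instead from Theorem~\ref{thm:main}, the condition becomes $r>(s-1)^{k\ell}$ for $s\geq2$, which does not involve $m$. The same substitution can be made in \cite[Thms.\ C and E]{LRT}.

\subsection{Closing remarks}

Theorem~\ref{thm:cover} replaces the variation estimates of \cite[Thm.\ G]{LRT} in the proof of the Sard criterion; we do not reprove those estimates. Also, the optimality in Theorem~\ref{thm:sharp} concerns assumption \eqref{eq:approx}, not the assumption on widths. For the latter, Corollary~\ref{cor:width} and \cite[Thm.\ B]{LRT} place the threshold value of $q$ between $(d-1)^{1/d}$ and $d-1$ when $d\geq3$, and we do not determine it.

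\section{Table of notations}

\begin{center}
\begin{tabular}{p{0.2\textwidth}p{0.72\textwidth}}
$|\cdot|$ \dotfill & Euclidean or Hermitian norm (Hilbert--Schmidt norm for matrices)\\
$\|\cdot\|_{\op}$ \dotfill & operator norm\\
$\B(z,R)$, $\B(R)$ \dotfill & closed ball of radius $R$ centered at $z$, or at the origin\\
$M(\delta,S)$ \dotfill & least number of closed balls of radius $\delta$ covering $S$\\
$\vol$ \dotfill & $2N$-dimensional volume on a variety of complex dimension $N$\\
$v_N$ \dotfill & volume $\pi^N/N!$ of the unit ball of $\C^N$\\
$L_J$, $p_J$ \dotfill & rows of a matrix $L$, or components of a map $p$, with index in $J$
\end{tabular}
\end{center}

\section{Quantitative covering estimates}

\subsection{Volume and degree of complex varieties}

Let $X\subset\C^\kappa$ be a smooth closed algebraic variety of pure dimension $N\geq1$. Its degree, $\deg X$, is the number of points in which it meets a generic affine subspace of codimension $N$. We need the following classical bounds, see \cite{Lelong} and \cite[Ch.\ 1, \S3 and Ch.\ 3, \S2]{GH}.

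\begin{theorem}[Lelong, Wirtinger]\label{thm:lelong}
For all $R>0$,
\begin{align}
\vol\big(X\cap\B(z_0,R)\big)&\geq v_NR^{2N}, && \forall\,z_0\in X,\label{eq:lower}\\
\vol\big(X\cap\B(z_0,R)\big)&\leq \deg X\cdot v_NR^{2N}, && \forall\,z_0\in\C^\kappa.\label{eq:upper}
\end{align}
\end{theorem}

\begin{remark}[Origin of the bounds]
Both come from Stokes' formula. Take $z_0=0$ and $s>0$, and set $\alpha=\frac i4(\bar\partial-\partial)|z|^2$. The volume form of $X$ is $(d\alpha)^N/N!$, while $\omega_s:=d\big(\alpha/(s+|z|^2)\big)$ is a rescaled Fubini--Study form, for which $\int_X\omega_s^N=\pi^N\deg X$ by Wirtinger's theorem. Since $s+|z|^2$ is constant on spheres, Stokes' formula gives
\[
\int_{X\cap\B(R)}\omega_s^N=\frac{N!\,\vol(X\cap\B(R))}{(s+R^2)^N}.
\]
Letting $s\to0$, we see that $\vol(X\cap\B(R))/(v_NR^{2N})$ is non-decreasing in $R$ and at most $\deg X$. If $0\in X$, this ratio tends to $1$ as $R\to0$.
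\end{remark}

We use B\'ezout's theorem in the form with two groups of variables, see \cite{MS} and \cite[Sec.\ 8.4]{SW}.

\begin{theorem}[B\'ezout]\label{thm:bezout}
Let $P_1,\dots,P_{n+k}$ be polynomials on $\C^n\times\C^k$, where $P_i$ has degree at most $d_i$ in the first group of variables and at most $e_i$ in the second. The number of their isolated common zeros is at most the coefficient of $s^nt^k$ in $\prod_i(d_is+e_it)$.
\end{theorem}

\subsection{Images under maps with small differential}

The next lemma is the heart of the proof. In its statement, $D_zh$ is the differential of $h$ on the tangent space $T_zX$, endowed with the norm of $\C^\kappa$.

\begin{lemma}[Packing lemma]\label{lem:packing}
Let $X$ be as above, let $h:X\to\C^m$ be a polynomial map, and let $\rho,\lambda>0$. Suppose that $\|D_zh\|_{\op}\leq\lambda$ for all $z\in X\cap\B((N+1)\rho)$. Then $h(X\cap\B(\rho))$ can be covered by at most $2^{m+3}\deg X$ balls of radius $2N\rho\lambda$.
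\end{lemma}

\begin{proof}
Dividing $h$ by $\lambda$, we may assume $\lambda=1$. Set $R=N\rho$, and let $z_1,\dots,z_k\in X\cap\B(\rho)$ satisfy $|h(z_i)-h(z_j)|>2R$ for $i\neq j$. It is enough to show that $k\leq2^{m+3}\deg X$, since a maximal family of this kind provides the centers $h(z_i)$ of the required cover.

The graph $Y\subset\C^{\kappa}\times\C^m$ of $h$ is a smooth variety of dimension $N$. The balls of radius $R$ centered at the points $(z_i,h(z_i))\in Y$ are disjoint, and they lie over $\B(R+\rho)$. On $X\cap\B(R+\rho)$, the map $z\mapsto(z,h(z))$ multiplies volumes by the factor
\[
\det{}_{\C}\big(\mathrm{Id}+(D_zh)^*D_zh\big)\leq2^m,
\]
because $(D_zh)^*D_zh$ has rank at most $m$ and norm at most $1$. Applying \eqref{eq:lower} to $Y$ and \eqref{eq:upper} to $X$, we get
\[
k\,v_NR^{2N}\leq2^m\vol\big(X\cap\B(R+\rho)\big)\leq2^m\deg X\cdot v_N(R+\rho)^{2N}.
\]
The claim follows, since $(1+\rho/R)^{2N}=(1+1/N)^{2N}<e^2<8$.
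\end{proof}

\subsection{Almost-critical values of polynomial maps}\label{sec:almost}

To express the rank condition by equations we use a standard fact of linear algebra.

\begin{lemma}\label{lem:rows}
Let $L$ be a real $m\times n$ matrix of rank at most $\nu\leq m$. Then $L=TL_J$ for some $J\subset\{1,\dots,m\}$ with $\nu$ elements and some $m\times\nu$ matrix $T$ with entries in $[-1,1]$.
\end{lemma}

\begin{proof}
Let $k$ be the rank of $L$, and choose $k$ rows that span a parallelepiped of maximal $k$-dimensional volume. By Cramer's rule, each row is a combination of these with coefficients in $[-1,1]$. Add any $\nu-k$ further rows, with coefficient zero.
\end{proof}

We now prove Theorem~\ref{thm:cover}. We lift the set $A$ to $O(\eps^{-\nu})$ varieties, on each of which $p$ has a differential of size $O(\eps)$, and we apply Lemma~\ref{lem:packing} to each of them.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
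Extend $p$ to $\C^n$, and set $N:=n+m\nu$ and $\rho:=r+3m^2$. Consider the pairs $(J,y)$, where $J\subset\{1,\dots,m\}$ has $\nu$ elements and $y\in\eps\Z^\nu\cap[-r,r]^\nu$. There are at most $2^m(3r/\eps)^\nu$ of them. For each pair, let $X_{J,y}$ be the set of points
\[
z=(x,T,a,w)\in\C^n\times\C^{m\times\nu}\times\C^{m\times n}\times\C^\nu
\]
that satisfy
\begin{equation}\label{eq:variety}
\eps a=D_xp-T\,D_xp_J,\qquad \eps w=p_J(x)-y.
\end{equation}
(If $\nu=0$, the variables $T$ and $w$ are absent.) This is the graph of a polynomial map of $(x,T)\in\C^N$, hence a smooth variety of dimension $N$. Define $h:X_{J,y}\to\C^m$ by $h(z):=p(x)$.

\smallskip
\textbf{Step 1}. We show that $p(A)$ is contained in the union of the sets $h(X_{J,y}\cap\B(\rho))$. Let $x\in A$, and write $D_xp=L+Q$, where $L$ has rank at most $\nu$ and $\|Q\|_{\op}\leq\eps$. Take $J$ and $T$ from Lemma~\ref{lem:rows}. Define $y$ by rounding the coordinates of $p_J(x)\in[-r,r]^\nu$ towards zero to multiples of $\eps$, and then define $a$ and $w$ by \eqref{eq:variety}. The entries of $T$ and $w$ lie in $[-1,1]$. Moreover $\eps a=Q-TQ_J$, so each row of $a$ has norm at most $1+\nu\leq m$. Thus $|T|$, $|a|$ and $|w|$ are all at most $m^2$. The point $z=(x,T,a,w)$ therefore lies in $X_{J,y}\cap\B(\rho)$, and $h(z)=p(x)$.

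\smallskip
\textbf{Step 2}. We bound the differential of $h$. Let $\dot z=(\dot x,\dot T,\dot a,\dot w)$ be tangent to $X_{J,y}$ at $z$. The second equation in \eqref{eq:variety} gives $D_xp_J\,\dot x=\eps\dot w$. The first one then gives
\[
D_zh(\dot z)=D_xp\,\dot x=\eps\,(a\dot x+T\dot w).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:small}
\|D_zh\|_{\op}\leq\eps|z|,\qquad\forall\,z\in X_{J,y}.
\end{equation}

\smallskip
\textbf{Step 3}. We bound the degree. A generic affine subspace of codimension $N$ is given by $N$ affine equations in $z$. After row operations, the $\nu$ variables $w$ occur only in the first $\nu$ of them. Substituting \eqref{eq:variety}, we obtain $N$ polynomial equations in $(x,T)$, with exactly $\deg X_{J,y}$ solutions. All of them have degree at most $1$ in $T$. In the variables $x$, the first $\nu$ have degree at most $d\leq2(d-1)$, and the others have degree at most $d-1$. By Theorem~\ref{thm:bezout},
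\begin{equation}\label{eq:degree}
\deg X_{J,y}\leq\binom{n+m\nu}{n}\,2^\nu(d-1)^n\leq2^\nu(n+1)^{m\nu}(d-1)^n.
\end{equation}

\smallskip
\textbf{Step 4}. By \eqref{eq:small}, Lemma~\ref{lem:packing} applies with $\lambda=(N+1)\rho\,\eps$. Together with Step 1 and \eqref{eq:degree}, it shows that $p(A)$ is covered by at most
\[
2^m(3r/\eps)^\nu\cdot2^{m+3}\cdot2^\nu(n+1)^{m\nu}(d-1)^n
\]
balls of $\C^m$ of radius $2N(N+1)\rho^2\eps$. Replacing their centers by the real parts, we get a cover by balls of $\R^m$ of the same radius. Since $N\leq(1+m^2)n$, this proves \eqref{eq:cover}.
\end{proof}

\begin{remark}
The count in Step 3 serves only to reach the optimal constant. The right-hand sides of \eqref{eq:variety} have total degree at most $d$, so the ordinary B\'ezout theorem gives $\deg X_{J,y}\leq d^N$ at once. This already proves \cite[Thm.\ D]{LRT}, with $\beta_0=\max\{d,2\}$.
\end{remark}

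\section{Sard properties in infinite dimension}

\subsection{The criterion for well-approximated maps}\label{sec:main}

We apply Theorem~\ref{thm:cover} to $f_n$, with $\eps$ equal to the approximation error, and let $n\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $c>0$ and that $S:=f(\crit_\nu(f)\cap B)$ is not empty. Set $\eps_n:=cq^{-n}$, and fix $n_0$ such that \eqref{eq:approx} holds and $\eps_n\leq1$ for all $n\geq n_0$. The polynomial $f_{n_0}$ is bounded on $\pi_{n_0}(B)$, so $f$ is bounded on $B$. Choose $r\geq1$ such that $\|x\|\leq r$ and $|f(x)|\leq r-1$ for all $x\in B$, and let $C=C(m,r)$.

\smallskip
\textbf{Step 1}. For $n\geq n_0$, identify $E_n$ isometrically with $\R^n$, and let $A_n$ be the set of Theorem~\ref{thm:cover} for $p=f_n$ and $\eps=\eps_n$. If $x\in\crit_\nu(f)\cap B$, then $L=(D_xf)|_{E_n}$ has rank at most $\nu$. By \eqref{eq:approx}, it follows that $\pi_nx\in A_n$ and that $f(x)$ is within distance $\eps_n$ of $f_n(A_n)$. Hence \eqref{eq:cover} yields
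\begin{equation}\label{eq:scales}
M(\delta_n,S)\leq C\,n^{m\nu}(d-1)^n\eps_n^{-\nu},\qquad\text{where }\delta_n:=(Cn^2+1)\,\eps_n.
\end{equation}

\smallskip
\textbf{Step 2}. Note that $\ln(1/\delta_n)=n\ln q+O(\ln n)$. Given a small $\delta>0$, let $n\geq n_0$ be the first index with $\delta_n\leq\delta$. Then $\delta<\delta_{n-1}$, and $n\to\infty$ as $\delta\to0$. By \eqref{eq:scales},
\[
\frac{\ln M(\delta,S)}{\ln(1/\delta)}\leq\frac{\ln M(\delta_n,S)}{\ln(1/\delta_{n-1})}\leq\frac{n\nu\ln q+n\ln(d-1)+O(\ln n)}{n\ln q+O(\ln n)}.
\]
Letting $\delta\to0$ we obtain \eqref{eq:dim}. If $\nu=m-1$ and $q>d-1$, then $\dim_e(S)<m$, and so $\mu(S)=0$.
\end{proof}

\subsection{Sets of exponentially small width}\label{sec:width}

The reduction to Theorem~\ref{thm:main} is the one of \cite[Sec.\ 4.2]{LRT}. We include it for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:width}]
The map $(f,Df)$ is locally Lipschitz and $K$ is compact. Hence there are $c,\eta>0$ such that
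\[
|f(x)-f(x')|+\|D_xf-D_{x'}f\|_{\op}\leq c\,\|x-x'\|,\qquad\text{for }x\in K\text{ and }\|x-x'\|\leq\eta.
\]
Let $1<q_1<q$. For large $n$ there is an $n$-dimensional subspace $E_n$ with $\|x-\pi_nx\|\leq q_1^{-n}\leq\eta$ for all $x\in K$. The polynomial maps $f_n:=f|_{E_n}$ then satisfy \eqref{eq:approx} on $K$, with $q_1$ in place of $q$. Apply Theorem~\ref{thm:main} and let $q_1\uparrow q$.
\end{proof}

\subsection{Optimality of the constant}\label{sec:sharp}

By the theorem on polynomials with prescribed extreme values \cite{Kuhn}, there are a real polynomial $\psi$ of degree $d$ and points $t_0,\dots,t_{d-2}\in\R$ such that $\psi'(t_j)=0$ and $\psi(t_j)=j$. The example below is that of \cite[Sec.\ 4.3]{LRT}, except that the $k$-th variable is rescaled by $k$, as in the cubic example recalled in \cite{LRTcounter}, and not by an exponential factor.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
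Let $H=\R^\nu\times\ell^2$, and define $f:H\to\R^\nu\times\R\times\R^{m-\nu-1}$ by
\[
f(u,x):=\big(u,g(x),0\big),\qquad g(x):=\sum_{k=1}^\infty q^{-k}\psi(kx_k).
\]
On any ball, the $k$-th term of the series and its first two derivatives are $O(k^dq^{-k})$. The series thus converges in $\mathcal C^2$ on balls. Each term is a polynomial of degree $d$ in one coordinate, and it follows that $f\in\mathscr P^m_d(H)$. The set
\[
B:=[0,1]^\nu\times\Big\{x\ \Big|\ kx_k\in\{t_0,\dots,t_{d-2}\}\text{ for all }k\Big\}
\]
is bounded in $H$, and it is contained in $\crit_\nu(f)$.

For $n>\nu$, let $E_n$ be spanned by the first $n$ coordinate vectors of $H$, and define $f_n$ by keeping the first $n-\nu$ terms of the series. On $B$, the second term in \eqref{eq:approx} vanishes and the first is at most $(d-2)\sum_{k>n-\nu}q^{-k}\leq q^{\nu-n}$. So Theorem~\ref{thm:main} applies.

We have $f(B)=[0,1]^\nu\times\Sigma\times\{0\}$, where $\Sigma$ is the set of sums $\sum_kj_kq^{-k}$ with digits $j_k\in\{0,\dots,d-2\}$. Consider two sums whose digits vanish for $k>n$ and first differ at position $i$. Since $d-2\leq q-1$, their distance is at least
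\[
q^{-i}-(q-1)\sum_{i<k\leq n}q^{-k}=q^{-n}.
\]
Hence $f(B)$ contains at least $q^{n\nu}(d-1)^n$ points at mutual distance at least $q^{-n}$. This gives the reverse inequality in \eqref{eq:dim}. Finally, if $q=d-1$ and $\nu=m-1$, then $\Sigma=[0,1]$ and $f(B)=[0,1]^m$.
\end{proof}

\end{document}
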